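\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\begin{document}

\title[Positive Holomorphic Sectional Curvature and Singular Fibers]{Hermitian Metrics of Positive Holomorphic Sectional Curvature on Fibrations with Singular Fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
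Suppose that a compact complex manifold is fibered over a Riemann surface and that almost every fiber carries a Hermitian metric of positive holomorphic sectional curvature. We prove that the total space carries such a metric if and only if the orbifold base has negative canonical degree. The singular fibers are arbitrary, and the metrics on different fibers need not be related. For one-dimensional bases this answers a question of Chaturvedi and Heier, who treated submersions with a smooth family of fiber metrics. It also shows that multiple fibers can make their conclusion fail. For bases lying over an iterated $\PP^1$-bundle, we obtain a sufficient condition in every dimension.
\end{abstract}

\maketitle

\section{Introduction}
A compact K\"ahler manifold of positive holomorphic sectional curvature is projective and rationally connected, by work of Heier--Wong \cite{HW} and Yang \cite{Yang}. The Hermitian class is larger: Lin--Ren \cite{LR} showed that it contains Hopf surfaces. For brevity, we call a compact complex manifold \emph{positive} if it carries a Hermitian metric of positive holomorphic sectional curvature.

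Many existence results concern fibered manifolds. Hitchin \cite{Hitchin} found K\"ahler metrics of positive holomorphic sectional curvature on Hirzebruch surfaces. This was extended to projectivized vector bundles by Alvarez--Heier--Zheng \cite{AHZ}, and to all rational surfaces and to point blow-ups of toric manifolds by Zhang \cite{Zhang}. In the Hermitian category, Chaturvedi--Heier \cite{CH} proved the following counterpart to a theorem of Cheung \cite{Cheung} on negative curvature. If $\pi:X\to Y$ is a holomorphic submersion of compact manifolds, $Y$ is positive, and the fibers carry a \emph{smooth family} of metrics of positive holomorphic sectional curvature, then $X$ is positive. Magn\'usson \cite{Mag} gave a second proof under the same hypotheses. It is shown in \cite[Section 5]{CH} that the warped product construction breaks down at multiple fibers and at nodes, and that paper ends by asking whether there is a similar theorem in the presence of singular fibers.

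In this note, a \emph{fibration} is a surjective holomorphic map $\pi:X\to Y$ with connected fibers between compact connected complex manifolds. It need not be a submersion. If $Y$ is a Riemann surface and $y\in Y$, let $m_y$ be the smallest multiplicity of an irreducible component of the divisor $\pi^*(y)$. The pair $\big(Y,\sum(1-1/m_y)\,y\big)$ is the orbifold base of $\pi$ in the sense of Campana \cite{Campana}. Our main result is the following.

\begin{theorem}\label{mthm}
Let $\pi:X\to Y$ be a fibration over a Riemann surface of genus $g_Y$. Assume that the fiber $\pi^{-1}(y)$ is positive for almost every $y\in Y$. Then $X$ is positive if and only if
\begin{equation}\label{deg}
2g_Y-2+\sum_{y\in Y}\Big(1-\frac1{m_y}\Big)<0.
\end{equation}
In particular, $X$ is positive if $Y=\PP^1$ and all but at most two fibers have a component of multiplicity one.
\end{theorem}

Here ``almost every'' refers to Lebesgue measure. Nothing is assumed about the singularities of the fibers, or about the dependence of the fiber metrics on $y$. Thus the theorem goes beyond \cite{CH} even for submersions onto $\PP^1$. It can be iterated as follows.

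\begin{corollary}\label{cor}
Let $\pi:X\to Y$ be a fibration, where $Y$ has a bimeromorphic holomorphic map onto an iterated $\PP^1$-bundle. Assume that almost every fiber is positive and that, outside an analytic subset of $Y$ of codimension at least two, every fiber contains a point at which $\pi$ is a submersion. Then $X$ is positive.
\end{corollary}

The bases allowed here include every rational surface except $\PP^2$, and a suitable blow-up of every rational projective manifold. We do not obtain the corollary for arbitrary positive bases; see Remark \ref{open}. The next example shows that some hypothesis on multiple fibers is unavoidable.

\begin{example}\label{ex}
Let $H=(\CC^2\setminus\{0\})/(z\sim 2z)$, and let $C\to\PP^1$ be a double cover of genus $g_C$ with involution $\iota$. The quotient $X$ of $H\times C$ by the free involution $(z,c)\mapsto(-z,\iota c)$ is fibered over $\PP^1$. There are $2g_C+2$ double fibers, and all other fibers are isomorphic to $H$. A single Hermitian metric on $X$ induces a metric of positive holomorphic sectional curvature on every reduced fiber (see Section \ref{remarks}). Nevertheless, by Theorem \ref{mthm}, $X$ is positive only for $g_C=0$.
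\end{example}

The construction of the metric has two parts. By the Gauss equation, a vertical vector has positive curvature when the second fundamental form of the fiber is large on it, whatever the curvature of the fiber may be. We exploit this by means of corrugations in the manner of Nash \cite{Nash54}, localized by the holonomic approximation theorem of Eliashberg--Mishachev \cite{EM}. Using only \eqref{deg}, we obtain a metric whose curvature is positive near the singular fibers and positive on vertical and on horizontal vectors elsewhere. The mixed directions are then corrected by multiplying the fiber metric by roughly $e^{-u}$, where $u$ is a strongly subharmonic function on the base. Such a function must have poles. We place them at a large number of positive fibers, and it is only there that the given fiber metrics are used. This step is modeled on the attaching of teeth to a comb in \cite{KMM} and \cite{GHS}. The resulting metric is in general not K\"ahler.

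Section \ref{defs} fixes notation, and Section \ref{lemmas} contains five lemmas. Theorem \ref{mthm} is proved in Section \ref{proof}. Section \ref{remarks} treats Example \ref{ex} and Corollary \ref{cor}.

\section{Basic definitions}\label{defs}
Let $n=\dim X$. Theorem \ref{mthm} is trivial for $n=1$, so we assume $n\ge2$. Tangent vectors are of type $(1,0)$, cutoff functions take values in $[0,1]$, and $Lf(v)=\sum f_{i\bar j}v_i\bar v_j$ is the Levi form of a real function $f$. For a Hermitian metric $G$ with Chern curvature $R$ and a vector $v\neq0$, put
\begin{equation}\label{curv}
R_G(v)=R(v,\bar v,v,\bar v)=-(\partial_v\db_{\bar v}G)(v,v)+\big|(\partial_vG)(v,\cdot)\big|_G^2,
\end{equation}
where derivatives are taken in holomorphic coordinates, and put $\kappa_G(v)=R_G(v)/|v|_G^2$. Both have the sign of the holomorphic sectional curvature $2R_G(v)/|v|_G^4$, and
\begin{equation}\label{conf}
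\kappa_{e^{-f}G}=\kappa_G+Lf.
\end{equation}

Suppose that $y$ is a holomorphic function with $dy\ne0$, for instance the pull-back of a coordinate on $Y$. Vectors in $\ker dy$ are called \emph{vertical}. A metric is the same as a triple $G=(g,V,\psi)$, where $g$ is a metric on $\ker dy$, $V$ is a smooth vector field with $dy(V)=1$ (a \emph{lift}), and $\psi$ is a real function. The correspondence is
\[|v|_G^2=e^{-\psi}|v_y|^2+|w|_g^2\qquad\text{for } v=v_yV+w,\quad w\text{ vertical}.\]
Let $\nabla'$ be the $(1,0)$-part of the Chern connection of the bundle $(\ker dy,g)$, and let $R^g$ be its curvature. The curvature formula for an extension of Hermitian bundles \cite[V.14]{Dem} reads
\begin{equation}\label{full}
\begin{aligned}
R_G(v)={}&R^g(v,\bar v,w,\bar w)+e^{-\psi}L\psi(v)|v_y|^2+e^{\psi}|g(w,\db_{\bar v}V)|^2-|v_y|^2|\db_{\bar v}V|_g^2\\
&+2\re\Big(v_y\,g\big((\nabla'\db V+\partial\psi\wedge\db V)(v,\bar v),w\big)\Big).
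\end{aligned}
\end{equation}
In particular,
\begin{gather}
\kappa_G(w)=\kappa_g(w)+S(w),\qquad S(w)=e^{\psi}|g(w,\db_{\bar w}V)|^2/|w|_g^2\ge0,\label{gauss}\\
\kappa_G(V)=L\psi(V)-e^{\psi}|\db_{\bar V}V|_g^2.\label{hor}
\end{gather}
Here $\kappa_g$ refers to the intrinsic curvature of the fibers. The \emph{bad set} $B(g)$ is the closed set of points at which $\kappa_g(w)\le0$ for some vertical $w\neq0$. We will use two conditions, both independent of the choice of coordinate on $Y$.
\begin{enumerate}
\item[(C1)] There is a smooth function $\sigma\ge1$ such that, at all points of $B(g)$ and for all vertical $w\ne0$,
\[L\sigma(w)>0,\qquad \kappa_g(w)+L\sigma(w)>0,\qquad\kappa_g(w)+e^{-\sigma}S(w)>0.\]
\item[(C2)] $\kappa_G(V)>0$.
\end{enumerate}
By \eqref{gauss}, condition (C1) implies that $\kappa_G>0$ on vertical vectors.

We also need \emph{families} $G_\tau$ depending smoothly on a real parameter. A dot denotes $\partial/\partial\tau$. Regard $G_{t+\bar t}$ as a metric on the pull-back of $TX$ to $X\times\CC$. Its curvature in the direction $(v,\zeta)$, evaluated on $v$, has the form
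\[R_G(v,\zeta)=R_{G_\tau}(v)+2\re\big(\bar\zeta E(v)\big)+|\zeta|^2\Theta_G(v),\]
where $\Theta_G(v)=-\ddot G(v,v)+|\dot G(v,\cdot)|_G^2$ and $E$ does not involve $\ddot G$. We put $\kappa_G(v,\zeta)=R_G(v,\zeta)/|v|_G^2$, and use the same notation for a family $g_\tau$ of fiber metrics. Formulas \eqref{conf} and \eqref{gauss} remain true, with derivatives taken in the directions $(v,\zeta)$ and $(w,\zeta)$. The bad set of $g_\tau$ consists of the points $(x,\tau)$ at which $\kappa_g(w,\zeta)\le0$ for some $w\ne0$ and some $\zeta$. If $V$ is independent of $\tau$, then $\Theta_G(v)=\Theta_g(w)+e^{-\psi}\ddot\psi|v_y|^2$. Substituting a real function $u(y)$ for $\tau$ gives a metric $G_u$, and \eqref{curv} yields
\begin{equation}\label{subst}
R_{G_u}(v)=R_G(v,u_yv_y)-u_{y\bar y}|v_y|^2\,\dot G(v,v).
\end{equation}

In statements which cover both cases, $\zeta$ and $\Theta$ are to be ignored for a single metric. A \emph{small change} of a metric or family is a compactly supported change which, together with its first two $\tau$-derivatives, can be made arbitrarily small in the $C^0$-norm. Its other derivatives may be large.

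\section{Five lemmas}\label{lemmas}
The first lemma provides a function which is strictly plurisubharmonic outside small disjoint sets.

\begin{lemma}\label{islands}
There is a constant $C_0=C_0(n)$ with the following property. Let $\gamma$ be a Hermitian metric on $X$. For all small $r>0$ there are a smooth function $U_r$, finitely many disjoint open sets $O_\alpha$ (the \emph{islands}) and compact sets $Q_\alpha\subset O_\alpha$ such that
\begin{enumerate}
\item $\operatorname{diam}O_\alpha\le C_0r$ and $\operatorname{dist}(Q_\alpha,X\setminus O_\alpha)\ge r/C_0$;
\item $LU_r\ge-C_0\gamma$ on $X$, $LU_r\ge\gamma$ outside $\bigcup Q_\alpha$, and $U_r\to0$ in $C^1$ as $r\to0$.
\end{enumerate}
On $X\times\RR$ there are likewise functions $U_r$ and locally finite systems of disjoint islands $O_\alpha\supset Q_\alpha$, with diameters tending to $0$, such that (2) holds uniformly in $\tau$ and $\dot U_r,\ d\dot U_r,\ \ddot U_r\to0$ uniformly.
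\end{lemma}

\begin{proof}
By Nash's isometric embedding theorem \cite{Nash56}, there is a smooth embedding $\iota:X\to\RR^N$, with $N=N(n)$, such that $\sum_a|\partial\iota_a(v)|^2=|v|_\gamma^2$.

The holonomic approximation theorem \cite[Theorem 3.1.1]{EM} says that a section of a jet bundle, given near a polyhedron $A$ of positive codimension, can be $C^0$-approximated by a holonomic section near the image of $A$ under a suitable $C^0$-small diffeotopy. Apply it on the torus $\RR^{N+1}/\ZZ^{N+1}$ to the union $A$ of the coordinate hypertori and to the $2$-jet with value $0$, gradient $0$ and Hessian $3I$. After extending and lifting, we obtain a smooth periodic function $U$ on $\RR^{N+1}$, a bounded open set $O$ (the deformed open unit cube) whose integer translates are disjoint, and a compact set $Q\subset O$, such that $\operatorname{Hess}U\ge2I$ outside the translates of $Q$.

Put $U_r(x,\tau)=r^2U(\iota(x)/r,\tau/\sqrt r)$, and let $O_\alpha$ and $Q_\alpha$ be the preimages of the translates of $O$ and $Q$. For the statement on $X$, set $\tau=0$. All assertions follow by differentiation. In particular, $LU_r(v)=\sum U_{ab}\,\partial\iota_a(v)\overline{\partial\iota_b(v)}+O(r)|v|^2$.
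\end{proof}

Next, we make the curvature large on a hyperplane field inside a single chart. Let $D_j=\CC^j\times\{0\}\subset\CC^n$, and let $G^j$ be the metric induced by $G$ on the translates of $D_j$.

\begin{lemma}\label{corr}
Let $G$ be a metric on an open set $O\subset\CC^n$, or a family on an open set $O\subset\CC^n\times\RR$, and let $\mu$ be a continuous function on $O$. For $1\le j\le n-1$, assume that $\Theta_{G^j}>0$ on $O$ and that $\kappa_{G^j}(w,\zeta)>\mu|w|^2$ for all $0\ne w\in D_j$ and all $\zeta$, outside a compact subset of $O$. Then, after a small change of $G$,
\[\kappa_G(w,\zeta)>\mu|w|^2\quad\text{on $O$, for all $0\neq w\in D_{n-1}$ and all $\zeta$.}\]
If $G=(g,V,\psi)$ with respect to $y=z_n$, the change does not affect $\psi$. For a single metric with $\mu=0$ and $V=\partial/\partial z_n$, the new metric can be made to satisfy \textup{(C1)}, with $\db_{\bar V}V$ arbitrarily small.
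\end{lemma}

\begin{proof}
Write $G^{j+1}=(G^j,V_j,\psi_j)$ with respect to the function $z_{j+1}$. Then $G$ is determined by $G^1$ and the $V_j,\psi_j$. We change $V_1,\dots,V_{n-1}$ in turn, keeping all other data fixed. Suppose that $\kappa_{G^j}>\mu|w|^2$ already holds on $O$ for $w\in D_{j-1}$, which is no condition for $j=1$. The set
\[\mathcal F=\{(x,\tau,w,\zeta):w\in D_j,\ |w|=1,\ \kappa_{G^j}(w,\zeta)\le\mu\}\]
is compact, and $w_j\neq0$ on it. Let $\xi$ be the section of $D_j$ with $G^j(w,\xi)=w_j$, and let $\chi$ be a compactly supported cutoff function equal to $1$ near the projection of $\mathcal F$ to $O$. Replace $V_j$ by
\[V_j'=V_j+f\xi,\qquad f=\frac AN\,\chi\, e^{iN(z_j+\bar z_j)}.\]
This does not alter $G^j$. On $\mathcal F$ we have
\[|G^j(w,\db_{(\bar w,\bar\zeta)}V_j')|\ge A|w_j|^2-C-CA/N,\]
with $C$ independent of $A$ and $N$. Choose $A$ large, and then $N$ much larger. By \eqref{gauss}, the inequality $\kappa_{G^{j+1}}>\mu|w|^2$ for $w\in D_j$ now holds on $\mathcal F$, and it holds off $\mathcal F$ because $S\ge0$. The change and its $\tau$-derivatives are $O(A/N)$ and have compact support. Hence the hypotheses persist, and the induction continues.

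For the last assertion, note that $g=G^{n-1}$ has its final value before the last step, and that $B(g)$ is compact. Take $\sigma=1+C|z|^2$ with $C$ so large that $\kappa_g+L\sigma>0$ on $B(g)$. Then take $A$ so large that $\kappa_g+e^{-\sigma}S>0$ on $\mathcal F$. The phase of $f$ does not involve $z_n$, so the field $V'=\partial/\partial z_n+f\xi$ satisfies
\[\db_{\bar V'}V'=\partial(f\xi)/\partial\bar z_n+\bar f\,\db_{\bar\xi}(f\xi)=O(A^2/N).\qedhere\]
\end{proof}

In the next two lemmas we work in an open subset of $X$ on which $\pi$ is a submersion, and $y$ is a coordinate on its image.

\begin{lemma}\label{vert}
Let $G=(g,V,\psi)$ be a metric, or a family with $\Theta_g>0$. Let $\Sigma$ be a closed subset and $W$ an open subset of its domain such that $Z=W\cap\Sigma\cap B(g)$ is compact. Then a small change $G'=(g',V',\psi)$, supported in $W$, makes $\kappa_{G'}(w,\zeta)>0$ on $W\cap\Sigma$ for all vertical $w\ne0$ and all $\zeta$.

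For a single metric, any Hermitian metric $\gamma$ on $X$ and any $\eps>0$, we can also achieve \textup{(C1)} on $W\cap\Sigma$ and
\begin{equation}\label{cost}
|\db_{\bar V'}V'|_\gamma\le C_1|\db V|_\gamma|V|_\gamma+\eps,
\end{equation}
where $C_1\ge1$ depends only on $n$.
\end{lemma}

\begin{proof}
Fix $\gamma$, and let $\chi$ be a cutoff function with compact support in $W$, equal to $1$ near $Z$. For large $M$ we have $\kappa_g(w,\zeta)+M\chi|w|_\gamma^2>0$ on the compact set $K=\Sigma\cap\supp\chi$.

At a given point of $K$, choose coordinates $z_1,\dots,z_{n-1},z_n=y$ such that $g$ is the identity matrix, $\dot g$ is diagonal, and $(\partial_wg)(w,\cdot)=0$ for all vertical $w$. This takes a linear and a quadratic change of the first $n-1$ coordinates. At this point, the covariant derivative of a constant field $w\in D_j$ in the direction $(w,\zeta)$ lies in $D_j$. The Gauss equation therefore gives $\kappa_{G^j}=\kappa_g$ on $D_j$ for $j\le n-1$. Thus $K$ is covered by finitely many charts on which, for some $c>0$,
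\begin{equation}\label{slices}
\kappa_{G^j}(w,\zeta)+M\chi|w|_\gamma^2\ge c(|w|_\gamma^2+|\zeta|^2)\qquad(0\neq w\in D_j,\ j\le n-1).
\end{equation}

Replace $g$ by $e^{-M\chi U_r}g$. This adds $M\chi LU_r(w)+o(1)(|w|^2+|\zeta|^2)$ to each of these $\kappa_{G^j}$ as $r\to0$. For small $r$, the new bad set meets $W\cap\Sigma$ only inside islands which meet $K$. Each such island lies in $W$ and in one of the charts, and by \eqref{slices} it satisfies the hypotheses of Lemma \ref{corr} with $\mu=0$. Applying that lemma on each of these islands proves the first assertion.

For a single metric, we modify $V$ before applying Lemma \ref{corr}. Pick $x_\alpha\in O_\alpha$, and let $V_\alpha$ be the lift whose coefficients in the chart are the holomorphic parts of the first order Taylor polynomials at $x_\alpha$ of the coefficients of $V$. Then $|V-V_\alpha|\le C(n)\,r|\db V|+O(r^2)$ on $O_\alpha$. Using a cutoff function with gradient at most $C(n)/r$, change $V$ inside $O_\alpha$ so that it equals $V_\alpha$ on a neighborhood $O_\alpha'$ of $Q_\alpha$. The new field $\tilde V$ satisfies $|\tilde V-V|=O(r)$ and $|\db\tilde V|\le C_1|\db V|+o(1)$.

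Now pass to the coordinates which agree with the old ones on the fiber through $x_\alpha$ and in which $z_n=y$ and $V_\alpha=\partial/\partial z_n$. These coordinate changes have uniformly bounded derivatives, so for small $r$ the inequality \eqref{slices} still holds on $O_\alpha$, with $c/2$ in place of $c$. The last assertion of Lemma \ref{corr}, applied on $O_\alpha'$, gives \eqref{cost} and (C1). The functions $\sigma$ can be patched because the islands are disjoint.
\end{proof}

We will twice use the following observation. If a Hermitian form $\beta$ has a positive eigenvalue at each point of a compact set $K$, and $C>0$, then there is a metric $\gamma$ on $X$ such that at each point of $K$
\begin{equation}\label{spec}
\beta>-\tfrac12\gamma+C|\theta|^2\quad\text{for some $\gamma$-unit covector }\theta.
\end{equation}
To see this, write $\beta=\gamma_0(\mathsf B\,\cdot,\cdot)$ for some metric $\gamma_0$, and let $\delta>0$ be a lower bound on $K$ for the largest eigenvalue of $\mathsf B$. Put $\gamma=\gamma_0(f(\mathsf B)\cdot,\cdot)$, where $f>0$ is smooth, very large on $(-\infty,0]$ and very small on $[\delta,\infty)$. By decreasing $\delta$, we can also have $\beta>(C+1)\gamma$ on a given compact set on which $\beta$ is positive definite.

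\begin{lemma}\label{lift}
Let $Z$ be a compact set, $\psi$ a real function and $V$ a lift. Assume that $L\psi(V)>0$ outside $Z$ and that $L\psi$ has a positive eigenvalue at each point of $Z$. Then $\psi$ and $V$ can be changed in any given neighborhood of $Z$ so that $L\psi(V)>0$ everywhere.
\end{lemma}

\begin{proof}
Let $\chi$ be a cutoff function with compact support $K$ in the given neighborhood, equal to $1$ on $Z$. Choose $\gamma$ as in \eqref{spec} for $L\psi$, with $C=C_0+1$. The form $\beta=L\psi+\chi\gamma$ is positive on $V$. At each point of $K$ there is also a lift $V_1$ with $(L\psi-C_0\gamma)(V_1)>0$, and hence with $\beta(V_1)>0$.

The lines on which a Hermitian form is positive make up a connected open subset of projective space, and this set remains connected when a hyperplane is removed. So $V$ can be joined to $V_1$ through lifts on which $\beta$ is positive. It follows that $K$ is covered by finitely many open sets, each carrying a smooth path of lifts $V_t$, $0\le t\le1$, with
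\[V_0=V,\qquad\beta(V_t)\ge c,\qquad(L\psi-C_0\gamma)(V_1)\ge c\]
for some $c>0$. For small $r$, replace $\psi$ by $\psi+\chi U_r$. Each island $O_\alpha$ which meets $K$ lies in one of the open sets. There we replace $V$ by $V_{t(x)}$, where $t$ is a cutoff function supported in $O_\alpha$ and equal to $1$ on $Q_\alpha$. The new Levi form is at least $\beta-o(1)\gamma$ outside the $Q_\alpha$, and at least $L\psi-(C_0+o(1))\gamma$ on them. This proves the lemma.
\end{proof}

The last lemma will be applied near a singular fiber. It makes no reference to $\pi$.

\begin{lemma}\label{near}
Let $\varphi$ be a smooth function on $X$ such that $L\varphi$ has a positive eigenvalue on a compact set $K$ and is positive definite at an interior point $p$ of $K$. Fix coordinates at $p$. Then there are a metric $\gamma$ and a neighborhood $\Omega$ of $p$, on which $\gamma$ is a constant multiple of the Euclidean metric, with the following property. For all small $r$ there is a metric $G_r$ such that $\kappa_{G_r}\ge\frac14r^{-2}\gamma$ on $K$, and $G_r$ is conformal to $\gamma$ outside a compact subset of a union of islands which do not meet $\Omega$.
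\end{lemma}

\begin{proof}
We first fix finitely many models. Divide $\CC^n$ into closed cubes of diameter $1/(8C_0)$. Let $Q'$ be a union of cubes which meet the ball of radius $2C_0$, and let $O'$ be its $1/(8C_0)$-neighborhood. Choose a continuous $\mu\ge-\frac18$ which equals $C_0+1$ on $Q'$ and $-\frac18$ outside a compact subset of $O'$. Lemma \ref{corr} gives a metric $G'$, equal to the Euclidean metric $G_e$ outside a compact subset of $O'$, with $\kappa_{G'}>\mu|v|^2$ on $D_{n-1}$. By compactness,
\[\kappa_{G'}(v)\ge\mu|v|^2-C_2|v_n|^2\quad\text{for all }v\neq 0.\]
Since there are only finitely many sets $Q'$, we can take $C_2=C_2(n)$.

Choose $\gamma$ as in \eqref{spec} for $L\varphi$ and $C_2$, with $L\varphi>(C_2+1)\gamma$ on a small closed ball about $p$. Keeping this inequality, make $\gamma$ a small multiple of the Euclidean metric on a smaller ball $\Omega$. Let $\chi$ be a cutoff function which is $0$ near $\overline\Omega$ and $1$ outside the larger ball. At each point of $K$ there is then a unit covector $\theta$ with
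\begin{equation}\label{margin}
L\varphi+\chi\gamma>\tfrac12\gamma+C_2|\theta|^2.
\end{equation}

Let $O_\alpha$ be an island containing a point $x_\alpha$ of $K\cap\supp\chi$. By an affine change of a chart from a fixed finite atlas, choose coordinates $z$ centered at $x_\alpha$ such that $r^{-2}\gamma=G_e$ and $r\,dz_n=\theta$ at $x_\alpha$. As $r\to0$, we have $r^{-2}\gamma\to G_e$ in $C^2$ on bounded sets, uniformly in $\alpha$. Let $Q'$ be the union of the cubes meeting $Q_\alpha$. By Lemma \ref{islands}(1), it is one of our models and $O'\subset O_\alpha$. Put $\gamma'=\gamma+r^2(G'-G_e)$ on each such island and $\gamma'=\gamma$ elsewhere, and set
\[G_r=e^{-(\varphi+\chi U_r)/r^2}\gamma'.\]
On these islands
\[r^2\kappa_{G_r}\ge L\varphi+\chi LU_r+\mu\gamma-C_2|r\,dz_n|^2-o(1)\gamma,\]
and $\chi LU_r+\mu\gamma\ge(\chi-\frac18)\gamma$ both on and off $Q_\alpha$. At all other points of $K$ we have $r^2\kappa_{G_r}\ge L\varphi+\chi\gamma-o(1)\gamma$. The lemma now follows from \eqref{margin}.
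\end{proof}

\section{Proof of Theorem \ref{mthm}}\label{proof}

\subsection{Necessity}
Suppose that \eqref{deg} fails. For some $N>0$ divisible by all $m_y$, there is then a nonzero meromorphic section of $K_Y^{N}$ with poles of order at most $N(1-1/m_y)$ at the points $y$. Its pull-back $\alpha$ vanishes to order at least $N(m/m_y-1)\ge0$ along a component of $\pi^*(y)$ of multiplicity $m$. Hence $\alpha$ is a nonzero holomorphic section of $\operatorname{Sym}^NT^*X$.

We conclude by the usual maximum principle (cf.\ \cite{Yang}). Given a metric $G$, let $v$ be a unit vector at which $|\alpha(v)|$ is largest. Choose a holomorphic disk $c(t)$ with $c'(0)=v$ and $\nabla_{c'}c'(0)=0$. The function $\log|\alpha(c')|^2-N\log|c'|_G^2$ has a maximum at $t=0$, and its derivative $\partial^2/\partial t\,\partial\bar t$ there is $N\kappa_G(v)$. Thus $\kappa_G(v)\le0$, and $X$ is not positive.

\subsection{Vertical and horizontal directions}
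From now on we assume \eqref{deg}, so that $Y=\PP^1$. Call $\infty$ and the critical values of $\pi$ the \emph{special points}. Near a special point with local coordinate $y$ and $m=m_0$, write $y=s^m$.

On the complement of the special points there is a metric $\omega$ of positive curvature which, in each coordinate $s$, extends smoothly with positive curvature. Indeed, start from a metric equal to $|ds|^2$ near the special points. Its total curvature is positive by \eqref{deg} and the Gauss--Bonnet formula. Solving a Poisson equation, we find a conformal metric whose curvature form is a positive constant multiple of the original area form. Near a special point, the logarithm of the conformal factor is a multiple of $|s|^2$ plus a harmonic function of $y$.

\begin{proposition}\label{formal}
There are disjoint closed disks about the special points, with union $D$, and a metric $G$ on $X$ such that $\kappa_G>0$ over $D$, and \textup{(C1)} and \textup{(C2)} hold over $Y_0=\overline{Y\setminus D}$.
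\end{proposition}

\begin{proof}
Fix a background metric on $X$. We will arrange the following stronger form of (C2), in which norms refer to the background metric and $\|g\|$ is the largest eigenvalue of $g$:
\begin{equation}\label{strong}
L\psi(V)>C_1^2\,e^\psi\|g\|\,|\db V|^2|V|^2.
\end{equation}
This condition is independent of the coordinate on $Y$. Steps 1--3 take place near each special point, with local coordinate $y$.

\emph{Step 1: a metric near the special fiber.} Let $p$ be a general point of a component of multiplicity $m$ of the fiber $F_0=\{y=0\}$. Choose coordinates $(z,s)\in\CC^{n-1}\times\CC$ centered at $p$ with $y=s^m$. Take a Morse function $\rho_0$ on $X$ without critical points on $F_0$. After a $C^1$-small change, $L\rho_0>0$ at $p$. For large $A$, Lemma \ref{near} applies to $\varphi=e^{A\rho_0}$ on a compact neighborhood $K$ of $F_0$.

After rescaling the coordinates, the disks $\{|y|\le2\}$ are disjoint, $K$ contains the preimage of $\{|y|\le2\}$, and $\Omega$ contains the tube $T=\{|z|\le1,\ |s|\le1\}$. Fix cutoff functions $\chi_1(z)$ and $\chi_2(z)$, supported in $|z|<1$ and $|z|<\frac12$, and equal to $1$ on $|z|\le\frac12$ and $|z|\le\frac14$, respectively. Choose $C_3>0$ with $|L\chi_1|\le C_3|dz|^2$. Take $G=G_r$, with $r$ so small that the following hold.
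\begin{itemize}
\item On $T$ we have $G=e^{-u_0}(|dz|^2+|ds|^2)$ with $Lu_0>C_3(|dz|^2+|ds|^2)$.
\item Over $\frac18\le|y|\le1$, the set $B(g)$ is contained in the islands of Lemma \ref{near}. This is possible by \eqref{conf}, since elsewhere $G$ is conformal to $\gamma$ and $\kappa_G\ge\frac14r^{-2}\gamma$.
\item The function $|y|$ varies by less than $\frac18$ on each island meeting $\{|y|\le1\}$.
\end{itemize}
The islands are disjoint and lie in charts. So there is a function $\sigma\ge1$ satisfying the first two inequalities of (C1) over $\frac18\le|y|\le1$. Multiply $g$ by a function $\Lambda(y)\ge1$ which equals $1$ for $|y|\le\frac18$ and $e^{\max\sigma}$ for $|y|\ge\frac14$. This leaves $\kappa_g$ unchanged and multiplies $S$ by $\Lambda$. Hence $\kappa_G$ stays positive on vertical vectors, and (C1) holds over $\frac14\le|y|\le1$.

Next multiply $G$ by $e^{-M|y|^2}$. This does not change $\kappa_g$, $S$, or the right hand side of \eqref{strong}. For large $M$, we have $\kappa_G>0$ over $|y|\le1$, and \eqref{strong} holds over $\frac18\le|y|\le1$. Moreover, on $T$,
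\[G=e^{-u_1}|dz|^2+e^{-u_2}|ds|^2,\qquad u_1\le u_2,\qquad Lu_1\ge Lu_0,\quad Lu_2\ge Lu_0.\]

\emph{Step 2: shortening the horizontal direction in the tube.} Write $\pi^*\omega=e^{-q(s)}|ds|^2$ on $T$, and scale $\omega$ so that $q\ge u_2+1$ on all the tubes. For $0<\delta<1$, replace $e^{-u_2}$ on $T$ by $\lambda e^{-u_3}$, where
\[\lambda=1-(1-\delta)\chi_1,\qquad u_3=(1-\chi_2)u_2+\chi_2q.\]
For $v=(v_z,v_s)$, the new metric satisfies
\[R_G(v)=e^{-u_1}Lu_1(v)|v_z|^2+\lambda e^{-u_3}L(u_3-\log\lambda)(v)|v_s|^2.\]
For $|z|\ge\frac12$ this is positive, because $u_3=u_2\ge u_1$ and $\lambda L(-\log\lambda)\ge-L\lambda\ge-C_3|dz|^2$. For $|z|\le\frac12$ we have $\lambda=\delta$. There the first term is positive for $v_z\ne0$, and the second is positive for $v$ near the line $v_z=0$ because $(u_3)_{s\bar s}>0$. So $\kappa_G>0$ on $T$ for small $\delta$. On $T$ the field $V$ is holomorphic and $g$ is unchanged, so (C1) and \eqref{strong} persist. We use the same $\delta$ for all special points.

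Write $\delta\omega=e^{-\psi_0}|dy|^2$, and put $f=\psi_0-\psi$ over $\frac12\le|y|\le1$. On $T$ we have $f=\log(\lambda/\delta)+(1-\chi_2)(q-u_2)$. Outside $T$ we have $f\ge1$ if $\delta$ is small. Therefore, for some $C$,
\begin{equation}\label{f}
f\ge0,\qquad|Vf|\le Cf,\qquad f=0\ \text{ on }\ T_0=T\cap\{|z|<\tfrac14\}.
\end{equation}

\emph{Step 3: passing from $\psi$ to $\psi_0$.} There is a function $\rho$, supported over $\frac12<|y|<1$, whose Levi form along the fibers has positive $g$-trace at all points outside $T_0$ with $\frac58\le|y|\le\frac78$. Indeed, each fiber is connected and meets $T_0$, so it has a Morse function with all critical points in $T_0$. The exponential of a large multiple of this function works on that fiber and on nearby ones, and we patch by a partition of unity in $y$.

Let $c_0=1$ for $|y|\le\frac34$, and $c_0=\max\{0,1-M'e^{-1/(|y|-3/4)}\}$ for $|y|>\frac34$. For large $M'$, this function reaches $0$ on a circle $\Gamma$ in $|y|<\frac78$, and $-(c_0)_{y\bar y}\ge2C|(c_0)_y|$ off $\Gamma$. By \eqref{f}, there is a constant $c_1$ such that, off $\Gamma$,
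\[L(\psi_0-c_0f)(V)\ge c_0L\psi(V)+(1-c_0)L\psi_0(V)\ge c_1>0.\]
Fix $\eta>0$ with $\eta|L\rho(V)|<c_1$. Change $c_0$ inside a thin closed annulus $\Gamma'$ about $\Gamma$ to a smooth function $c$ which is uniformly small on $\Gamma'$, and replace $\psi$ by
\[\psi_0-cf+\eta\rho.\]
The new function agrees with the old one for $|y|\le\frac12$, and with $\psi_0$ near $|y|=1$. It satisfies $L\psi(V)>0$ outside $\pi^{-1}(\Gamma')$ and on $T_0$. At the remaining points its Levi form along the fibers is $\eta L\rho-cLf$, which has a positive eigenvalue if $\Gamma'$ is thin enough. By Lemma \ref{lift}, a further change of $\psi$ and $V$ near $\pi^{-1}(\Gamma')$ gives $L\psi(V)>0$ over all of $\frac18\le|y|\le1$.

\emph{Step 4: the global metric.} Outside the disks $|y|\le1$ we take $\psi=\psi_0$. Where $\psi=\psi_0$, every lift satisfies $L\psi(V)>0$, so we may extend $g$ and $V$ arbitrarily. Multiply $g$ by a function on $Y$ with values in $(0,1]$ which equals $1$ on the disks $|y|\le\frac38$ and is very small outside the disks $|y|<\frac12$. Then \eqref{strong} holds outside the disks $|y|<\frac18$.

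Let $D$ be the union of the disks $|y|\le\frac14$. The part of $B(g)$ over $Y_0$ is a disjoint union $B_1\cup B_2$ of compact sets, where $B_1$ is the part lying in those islands of Step 1 which meet $\pi^{-1}(D)$. The set $B_1$ lies over $|y|<\frac38$, so (C1) holds on it. The set $B_2$ is disjoint from $\pi^{-1}(D)$. Apply Lemma \ref{vert} with $\Sigma=\pi^{-1}(Y_0)$ and a relatively compact neighborhood $W$ of $B_2$ in $X\setminus(B_1\cup\pi^{-1}(D))$. This gives (C1) over $Y_0$, and (C2) follows from \eqref{hor}, \eqref{cost} and \eqref{strong}.
\end{proof}

\subsection{The mixed directions}
Let $G=(g,V,\psi)$ be as in Proposition \ref{formal}. From now on, $y$ is the affine coordinate on $\CC\supset Y_0$, and $B$ is the part of $B(g)$ over $Y_0$. We will construct a family $G_\tau$ and a function $u$, and apply \eqref{subst}.

\emph{Step 1: the family for small $\tau$.} We have $R_G>0$ over a neighborhood of $D$, and $R_G(v)>0$ over $Y_0$ if $v_y=0$ or $w=0$. By compactness, there are a smooth function $k\ge0$ with compact support in $Y\setminus D$ and a number $0<\eps<1$ such that, over $Y_0$,
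\[R_G(v)+k|v_y|^2\big(|w|_g^2-\eps e^{-\psi}|v_y|^2\big)>0\qquad(v\ne0).\]
Put
\[b(\tau)=\tau+C\tau^2,\qquad\Phi(\tau)=-\eps\tau+C\tau^2,\qquad G_\tau=(e^{-b}g,V,\psi+\Phi).\]
At $\tau=0$ we have $\Theta_G=2C|v|_G^2$, while $E$ does not depend on $C$. So we can fix a large $C$ and then $0<\tau_2<\frac14$ such that, over $Y_0$,
\begin{equation}\label{start}
R_G(v,\zeta)-k|v_y|^2\dot G(v,v)>0\qquad(v\ne0,\ \zeta\in\CC,\ |\tau|\le\tau_2).
\end{equation}
We take $\tau_2$ so small that also $\Phi'(\tau_2)<-\eps/2$ and, by (C1),
\begin{equation}\label{old}
\kappa_g+e^{\Phi-b-\sigma}S>0\quad\text{on $B$, for }|\tau|\le\tau_2.
\end{equation}

Put $\tau_1=\tau_2/4$. Let $\Xi$ be a smooth convex function with $\Xi(t)=0$ for $t\le-1$ and $\Xi(t)=t$ for $t\ge1$, and put
\[\phi(x,\tau)=\Xi\big(\sigma(x)+M(\tau-\tau_2)\big),\]
with $M>0$ so large that $\phi=0$ for $\tau\le2\tau_1$. Then $\ddot\phi\ge0$, and $\phi\le\sigma$ for $\tau\le\tau_2$. Also, $L\phi(w,\zeta)\ge\Xi'\,L\sigma(w)$, and $\Xi'=1$ at $\tau=\tau_2$.

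\emph{Step 2: continuing the family near a positive fiber.} Let $F$ be a positive fiber over a point $y_0\notin D$. Over a small disk about $y_0$ there is a smooth fiber metric $g^+$ with $\kappa_{g^+}>0$. Over this disk we make the following choices.
\begin{itemize}
\item Let $\hat g_\tau$ be a family of fiber metrics equal to $e^{-\phi}g$ for $\tau\le2\tau_2$ and to $g^+$ for $\tau\ge1$.
\item Put $\Psi_0=(1+\max k)|y|^2$. Let $\hat\psi_\tau$ be equal to $\psi$ for $\tau\le1$ and to $\Psi_0$ for $\tau\ge\tau_*-1$. Taking $\tau_*$ large and interpolating slowly, we can assume that $\int\sup|\partial_\tau^2\hat\psi|\,d\tau<\eps/4$.
\item Redefine $\Phi$ for $\tau>\tau_2$ so that it is smooth, is constant for $\tau\ge\tau_*$, and satisfies $\Phi''>\sup|\partial_\tau^2\hat\psi|$ for $\tau<\tau_*$. This is possible because $\Phi'(\tau_2)<-\eps/2$. Then $-\eps\le\Phi'\le0$ for $\tau\ge0$.
\item Redefine $b$ on $(\tau_2,\tau_*)$ so that $b''>0$, $b=\text{const}-6\log(\tau_*-\tau)$ near $\tau_*$, and $b''$ is so large on $[2\tau_2,1]$ that the family $e^{-b}\hat g_\tau$ has $\Theta>0$.
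\end{itemize}
The family $G_\tau=(e^{-b}\hat g_\tau,V,\hat\psi_\tau+\Phi)$, $-\tau_2\le\tau<\tau_*$, has $\Theta_G>0$. It agrees with the family of Step 1 for $\tau\le2\tau_1$.

Let $\mathcal B\subset F\times[-\tau_2,\tau_*)$ be the bad set of $e^{-b}\hat g_\tau$ along $F$. It is compact and lies in $\{\tau<1\}$. For $\tau\le2\tau_2$ we have
\[\kappa_{e^{-b}\hat g}(w,\zeta)=\kappa_g(w)+L\phi(w,\zeta)+b''|\zeta|^2.\]
By (C1), this is positive on $B\times\{\tau_2\}$. It is also positive at all points which are near $B$ but not in $B$, since $L\sigma>0$ on vertical vectors near $B$. Hence $\mathcal B_1=\mathcal B\cap(B\times[-\tau_2,\tau_2])$ is open and closed in $\mathcal B$. On $\mathcal B_1$ we have $\kappa_G(w,\zeta)>0$, by \eqref{gauss}, \eqref{old} and $\phi\le\sigma$. The compact set $\mathcal B\setminus\mathcal B_1$ lies in $\{2\tau_1\le\tau<1\}$.

Apply Lemma \ref{vert} along $F$, in a neighborhood $W\subset\{\tau_1<\tau<1\}$ of $\mathcal B\setminus\mathcal B_1$ which misses $\mathcal B_1$. A small change preserves $\Theta_G>0$. The modified family, still called $G_\tau$, satisfies
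\begin{equation}\label{path}
\Theta_G>0,\qquad R_G(w,\zeta)>0\quad(w\ne0\text{ vertical},\ \zeta\in\CC)
\end{equation}
along $F$ for all $\tau$. By compactness for $\tau\le1$, and by \eqref{gauss} for $\tau\ge1$, the same holds over a closed disk $\Delta$ about $y_0$.

\emph{Step 3: substituting a steep function.} We claim that there is a number $A$ with the following property. If $u_{y\bar y}=k$, $\tau_1\le u<\tau_*$ and $|u_y|\ge A$ at a point of $\Delta$, then $R_{G_u}>0$ over that point.

We begin with values of $u$ near $\tau_*$. Consider any metric $G'=(e^{-\nu}g^+,V,\Psi)$ over $\Delta$ in which $\nu$ and $\Psi$ are functions of $y$. Write $|w|=|w|_{g^+}$ and $|v|=|v_y|+|w|$. By \eqref{full},
\[
\begin{aligned}
R_{G'}(v)\ge e^{-\Psi}\Psi_{y\bar y}|v_y|^4+e^{-\nu}\big(&2c|w|^4+\nu_{y\bar y}|v_y|^2|w|^2\\
&-C|v_y||v|^3-C|\nu_y-\Psi_y|\,|v_y|^2|w||v|\big),
\end{aligned}
\]
where $c,C>0$ depend only on $g^+$ and $V$. Young's inequality gives, with a larger $C$,
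\begin{equation}\label{end}
\begin{aligned}
R_{G'}(v)\ge{}&\big(e^{-\Psi}\Psi_{y\bar y}-Ce^{-\nu}\big)|v_y|^4\\
&+e^{-\nu}\Big(c|w|^4+\big(\nu_{y\bar y}-\tfrac1{50}|\nu_y-\Psi_y|^2\big)|v_y|^2|w|^2\Big).
\end{aligned}
\end{equation}
For $G'=G_u$ we have $\nu=b(u)$ and $\Psi=\Psi_0+\Phi(u)$. Thus $\Psi$ is bounded and $\Psi_{y\bar y}\ge1$. Since $|\Phi'|\le1\le b'$, we have $|\nu_y-\Psi_y|^2\le8|\nu_y|^2+2|(\Psi_0)_y|^2$. Near $\tau_*$ we have $b''=(b')^2/6$, so that $\nu_{y\bar y}\ge|\nu_y|^2/6$. Therefore $\nu_{y\bar y}-\frac1{50}|\nu_y-\Psi_y|^2$ is bounded below, independently of $u$. Since $e^{-\nu}\to0$ as $u\to\tau_*$, there is $\tau_3<\tau_*$ such that \eqref{end} is positive whenever $u\ge\tau_3$.

Now let $\tau_1\le u\le\tau_3$ and $|v|=1$, and put $\zeta=u_yv_y$. Since $\Theta_G>0$, the right hand side of \eqref{subst} is positive if $|\zeta|$ exceeds a fixed constant $C'$. Otherwise $|v_y|\le C'/A$, and for large $A$ it is positive by \eqref{path} and compactness. This proves the claim.

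\emph{Step 4: the function $u$.} Fix $0<\eta\le\tau_1/4$. Since almost every fiber is positive, there is a compact set $P\subset\supp k$, over which all fibers are positive, such that
\[\frac1\pi\int_{\CC\setminus P}\big|\log|y-y'|^2\big|\,k(y')\,dA(y')<\frac\eta2\qquad(y\in Y_0).\]
Cover $P$ by the interiors of finitely many disks $\Delta_i$ as in Step 2, and let $A$ satisfy the claim of Step 3 for all of them. Divide $\CC$ into squares of side $h$ with centers $y_j$. Let $a_j$ be the integral of $k/\pi$ over the part of $P$ in the $j$th square, so that $0\le a_j\le Ch^2$. Put
\[u(y)=\frac1\pi\int_\CC\log|y-y'|^2\,k(y')\,dA(y')-\sum_ja_j\log|y-y_j|^2.\]
Then $u_{y\bar y}=k$ away from the poles.

Let $y\in Y_0$ lie in the $j$th square. The sum of $h^2/|y-y_l|$ over the other squares which meet $P$ is bounded independently of $h$. The integral over the part of $P$ in such a square differs from $a_l\log|y-y_l|^2$ by $O(h^3/|y-y_l|)$, and the integral over the $j$th square is $O(h^2|\log h|)$. Thus, for small $h$,
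\[\big|u+a_j\log|y-y_j|^2\big|\le\eta,\qquad\Big|u_y+\frac{a_j}{y-y_j}\Big|\le C.\]
In particular $u\ge-\eta$. The set $\{u\ge\tau_1/2\}\cap Y_0$ lies in the disks
\[N_j=\{|y-y_j|\le e^{-\tau_1/(8a_j)}\},\qquad a_j>0,\]
and $|u_y|\ge a_je^{\tau_1/(8a_j)}-C$ on $N_j$. For small $h$ the $N_j$ are therefore disjoint, each lies in some $\Delta_i$, and $|u_y|\ge A$ on them.

Over $N_j$, define $G_u$ by means of the family belonging to one such $\Delta_i$. Elsewhere use the family of Step 1. The definitions match because all the families agree for $\tau\le\tau_1$. By \eqref{subst}, \eqref{start} and Step 3, we have $R_{G_u}>0$ over $Y_0\cap\{u<\tau_*\}$.

On a fixed collar of $\partial D$ in $Y_0$, we have $R_G>0$, and $u$ is harmonic with $|u|\le\eta$. If $\eta$ was chosen small enough, we can therefore cut $u$ off in this collar without losing positivity. The metric then extends by $G$ over $D$.

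\emph{Step 5: filling in the poles.} It remains to extend the metric over the compact set $Z=\{u\ge\tau_*\}$, which includes the poles. Near $Z$ the metric is $(\ell^2g^+,V,\Psi)$, where $\ell=\text{const}\cdot(\tau_*-u)^3$. The function $\Psi=\Psi_0+\Phi(u)$ extends smoothly over $Z$, with $\Psi_{y\bar y}\ge1$. The function $\ell$ extends by zero to a $C^2$ function whose $2$-jet vanishes on $Z$.

For any smooth $\ell>0$, the function $\nu=-2\log\ell$ satisfies $\nu_{y\bar y}=\frac12|\nu_y|^2-2\ell_{y\bar y}/\ell$. As $\Psi$ is now fixed, \eqref{end} gives, near $Z$ and with new constants $c,C>0$,
\[R_{G'}(v)\ge(c-C\ell^2)|v_y|^4+c\,\ell^2|w|^4-\big(2|\ell_{y\bar y}|+C\ell\big)\,\ell\,|v_y|^2|w|^2.\]
This is positive whenever $\ell$ and $|\ell_{y\bar y}|$ are below a fixed bound. So we replace our $\ell$, in a small neighborhood of $Z$, by a smooth positive function which is $C^2$-close to it. The result is a smooth Hermitian metric of positive holomorphic sectional curvature on all of $X$.\qed

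\section{Remarks on multiple fibers and on bases of higher dimension}\label{remarks}
We first complete Example \ref{ex}. The positivity of the Hopf surface $H$ is due to Lin--Ren \cite{LR}. Since we need a metric invariant under $z\mapsto-z$, we include a short verification.

\begin{example}
On $\CC^2\setminus\{0\}$ put
\[\alpha=\frac{\bar z_1dz_1+\bar z_2dz_2}{|z|},\qquad\beta=\frac{z_1dz_2-z_2dz_1}{|z|},\qquad h=\alpha\otimes\bar\beta+\beta\otimes\bar\alpha.\]
Let $G'=|dz|^2+\eps h$ with $0<\eps<\frac13$, and let $G=|z|^{-2}G'$. The metric $G$ is invariant under $SU(2)$ and under positive dilations, so it suffices to compute at $(1,0)$. On the line $z=(1,0)+tv$ we have $h(v,v)=2\re(\bar v_2\,\partial_t\log|z|^2)$ and $\partial_t\db_t\log|z|^2=|v_2|^2/|z|^4$. By \eqref{curv} and \eqref{conf},
\[\kappa_G(v)=|v_2|^2+\frac{4\eps|v_2|^2\re(v_1\bar v_2)+\eps^2|(\partial_vh)(v,\cdot)|_{G'}^2}{|v|_{G'}^2}.\]
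Since $|v|_{G'}^2\ge(1-\eps)|v|^2$, this is positive if $v_2\ne0$. It is also positive for $v=(1,0)$, because $h_{1\bar2}=\bar z_1/z_1$ on the line $z_2=0$, so that $(\partial_vh)(v,\cdot)\ne0$.

The product of $G$ with an $\iota$-invariant metric on $C$ descends to the threefold $X$ of Example \ref{ex}, and it has the property stated there. For $g_C\ge1$ the obstruction can be seen directly: the unramified double cover $H\times C$ carries a nonzero holomorphic $1$-form.\qed
\end{example}

\begin{proof}[Proof of Corollary \ref{cor}]
A bimeromorphic holomorphic map between compact manifolds has connected fibers, and is an isomorphism over the complement of an analytic set of codimension at least two. So we may assume that $Y$ is itself an iterated $\PP^1$-bundle. We use induction on $\dim Y$, the case of a point being trivial.

There is a submersion $q:Y\to\PP^1$ whose fibers $Y_t$ are iterated $\PP^1$-bundles. Let $Z\subset Y$ be the analytic set in the statement. For almost every $t$, the set $X_t=\pi^{-1}(Y_t)$ is a connected manifold, $Z\cap Y_t$ has codimension at least two in $Y_t$, and, by Fubini's theorem, almost every fiber of $X_t\to Y_t$ is positive. By induction, $X_t$ is then positive.

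No $Y_t$ is contained in $Z$. Hence every fiber of $q\circ\pi$ contains a point at which $q\circ\pi$ is a submersion, and so it has a component of multiplicity one. Theorem \ref{mthm} now applies to $q\circ\pi$.
\end{proof}

\begin{remark}\label{open}
We have not been able to decide whether Corollary \ref{cor} holds for every positive base $Y$. Such a statement would contain the theorem of \cite{CH} for all bases. Our proof uses $\dim Y=1$ to make the poles of $u$ isolated and disjoint from the critical values. Over a base of higher dimension they would form a divisor, which in general meets the discriminant of $\pi$ and need not exist at all if $Y$ is not algebraic.
\end{remark}

\end{document}
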